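\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Koro}[Def]{Corollary}
\newtheorem{Ques}[Def]{Question}
\theoremstyle{definition}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Bsp}[Def]{Example}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\rk}{{\rm rank}\,}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}

\begin{document}

\begin{center}
{\Large\bf Cellularity and Frobenius extensions of centralizer matrix algebras\\ over commutative rings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $S_n(c,R)$ be the centralizer of a matrix $c$ in $M_n(R)$. For a matrix with a Jordan form over an integral domain, Xi and Zhang proved that $S_n(c,R)$ is cellular and that $S_n(c,R)\subseteq M_n(R)$ is a Frobenius extension. We give necessary and sufficient conditions for each of these properties, for every matrix over every commutative ring. For a direct sum of companion matrices, cellularity amounts to an explicit ordering condition on the roots of the blocks. We also characterize when the properties hold after every base change (for cellularity, from a local ring). As applications, we answer three questions of Xi and Zhang, the third over commutative rings.
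\end{abstract}

\section{Introduction}

Let $R$ be a nonzero unitary ring, commutative unless stated otherwise. For a subset $C$ of $M_n(R)$, the \emph{centralizer matrix algebra} of $C$ is
$$S_n(C,R):=\{z\in M_n(R)\mid cz=zc\mbox{ for all }c\in C\}.$$
It is called \emph{principal}, and written $S_n(c,R)$, if $C=\{c\}$. The algebras of centrosymmetric matrices \cite{XY} are examples.

Xi and Zhang \cite[Theorem 1.1]{XZ1} proved that $S_n(c,R)$ is cellular in the sense of Graham and Lehrer \cite{GL} if $R$ is an integral domain and $c$ is similar over $R$ to a direct sum of Jordan blocks. For such matrices, and for finite matrix groups with a free point, they also showed that $M_n(R)$ is a separable Frobenius extension of the centralizer \cite[Theorem 1.2]{XZ1}. They later obtained the Frobenius property for every matrix over a field \cite[Theorem 1.1]{XZ2}. Over fields, Morita, derived and stable equivalences between these algebras have been classified \cite{LX1,LX2}. The other extension, $R\subseteq S_n(c,R)$, is studied in \cite{WZ}. The purpose of this note is to find the exact range of the two theorems of \cite{XZ1} over commutative rings.

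We regard $V=R^n$ as an $R[x]$-module through $c$, so that $S_n(c,R)=\End_{R[x]}(V)$. Call $c$ \emph{companion-similar of type} $(f_1,\dots,f_s)$ if $V\simeq\bigoplus_{i=1}^sR[x]/(f_i)$, with each $f_i$ monic of positive degree. Jordan matrices, permutation matrices and all matrices over a field are of this kind. If moreover $f_{i+1}\mid f_i$ for all $i$, where $f_{s+1}:=1$, then $c$ has the \emph{rational canonical form} $(f_1,\dots,f_s)$. A monic polynomial \emph{splits} if it is a product of monic linear factors. An element of $R$ is \emph{regular} if it is not a zero-divisor.

Write $[s]=\{1,\dots,s\}$. Consider a sequence of pairs $(a_1,I_1),\dots,(a_m,I_m)$ with $a_p\in R$ and $\emptyset\ne I_p\subseteq[s]$. We call it \emph{admissible} for $(f_1,\dots,f_s)$ if $f_i=\prod_{p:\,i\in I_p}(x-a_p)$ for all $i$ and, whenever $q<p$, at least one of the following holds:

\smallskip
(A1) $I_q\supseteq I_p$;

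(A2) $a_p-a_q$ is a unit;

(A3) $I_q\cap I_p=\emptyset$ and $a_p-a_q$ is regular.

\smallskip
Our first result decides cellularity for companion-similar matrices.

\begin{Theo}\label{T1}
Let $c\in M_n(R)$ be companion-similar of type $(f_1,\dots,f_s)$.

$(1)$ If there is an admissible sequence, then $S_n(c,R)$ is a cellular $R$-algebra. The converse holds if $0$ and $1$ are the only idempotents of $R$.

$(2)$ Fix an admissible sequence and a homomorphism from $R$ to a field $k$. Then $k\otimes_RS_n(c,R)$ is quasi-hereditary if and only if each $I_p$ contains an index $i$ such that $a_q\neq a_p$ in $k$ for all $q>p$ with $i\in I_q$.
\end{Theo}

Rings with further idempotents are covered by Remark \ref{rem}. To treat arbitrary matrices, put $S=S_n(c,R)$, and attach to elements $a_1,\dots,a_m$ of $R$ the polynomials and ideals
$$g_p:=\prod_{q\le p}(x-a_q),\qquad J_p:=\{z\in S\mid g_p(c)z=0\},\qquad L_p:=g_{p-1}(c)J_p\simeq J_p/J_{p-1}.$$
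Let $Q:=\prod_\fp R_\fp$, where $\fp$ runs over the \emph{weakly associated} primes, that is, the primes minimal over the annihilator of an element of $R$. For a domain, $Q$ is the field of fractions.

\begin{Theo}\label{T2}
Let $c\in M_n(R)$ be any matrix and $\iota$ an involution of $S=S_n(c,R)$. Then $S$ is cellular with respect to $\iota$ if and only if there are $a_1,\dots,a_m\in R$ with $g_m(c)=0$ such that, for every $p$,

{\rm(B1)} $L_p$ has an $R$-basis $\{u_iw_j\mid i,j\in[n_p]\}$, where the $u_i$ are columns and the $w_j$ are rows over $Q$;

{\rm(B2)} $\iota(J_p)=J_p$, and $(1-\iota)S$ is free of rank $\frac12(\rk S-n)$;

{\rm(B3)} the left $S$-module $\sum_iRu_i$ is isomorphic to the twist by $\iota$ of the right $S$-module $\sum_jRw_j$.

\noindent Every cell chain of $S$ is the chain $(J_p)$ of such a sequence. Condition {\rm(B3)} may be omitted if $\Pic(R)$ has no element of order $2$, for instance if $R$ is local or factorial.
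\end{Theo}

For symmetric matrices over a principal ideal domain this becomes a finite test (Corollary \ref{pid}). In general the existence of $\iota$ remains part of the criterion, and it can fail for arithmetic reasons (Example \ref{seven}).

We turn to Frobenius extensions. If a subalgebra $B$ of $M_n(R)$ is a Frobenius $R$-algebra with dual bases $b_i,b_i^*$, set $\mathcal N(B):=\{\sum_ib_iab_i^*\mid a\in M_n(R)\}$. This is an ideal of $S_n(B,R)$.

\begin{Theo}\label{T3}
$(1)$ Let $C$ be any subset of $M_n(R)$, and let $B$ be the centralizer of $S_n(C,R)$. Then $S_n(C,R)\subseteq M_n(R)$ is a Frobenius extension if and only if $B$ is a Frobenius $R$-algebra and an $R$-direct summand of $M_n(R)$. In this case the extension is separable, and it is split if and only if $B$ is separable over $R$.

$(2)$ An $R$-subalgebra $S$ gives a Frobenius extension $S\subseteq M_n(R)$ if and only if $\mathcal N(B)\subseteq S\subseteq S_n(B,R)$ for some Frobenius subalgebra $B$ that is an $R$-direct summand. Such a $B$ is unique.
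\end{Theo}

Centralizers need not commute with base change. When the two properties are required over all $R$-algebras, the criteria become simpler.

\begin{Theo}\label{T4}
Let $c\in M_n(R)$ be any matrix.

$(1)$ $S_n(c,T)\subseteq M_n(T)$ is a Frobenius extension for all commutative $R$-algebras $T$ if and only if $R[c]$ is an $R$-direct summand of $M_n(R)$. It is then a separable Frobenius extension for every $R$-algebra $T$, commutative or not.

$(2)$ Let $R$ be local. Then $S_n(c,T)$ is cellular for all commutative $R$-algebras $T$ if and only if $c$ has a rational canonical form $(f_1,\dots,f_s)$ in which every $f_i/f_{i+1}$ splits.

$(3)$ If $R$ is local and Artinian, it suffices to test $T=R$ in $(1)$ and $(2)$.
\end{Theo}

Let $\sigma$ be a permutation of $[n]$ with matrix $c_\sigma$ and cycle type $(\lambda_1,\dots,\lambda_s)$. For $j\in[s]$, let $h_j$ be the product of the cyclotomic polynomials $\Phi_d$ such that $d$ divides exactly $j$ of the $\lambda_i$.

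\begin{Koro}\label{C5}
$(1)$ $S_n(c_\sigma,T)\subseteq M_n(T)$ is a separable Frobenius extension for every unitary ring $T$.

$(2)$ $S_n(c_\sigma,R)$ is cellular if and only if $h_1,\dots,h_s$ split over $R$. For a domain $R$, this means that $x^N-1$ splits, where $N$ is the order of $\sigma$.
\end{Koro}

Corollary \ref{C5} answers parts (1) and (2) of \cite[Question 4.10]{XZ1}, and Theorem \ref{T3}(2) answers part (4) for commutative $R$. Theorem \ref{T1} contains \cite[Theorem 1.1]{XZ1}, and our cellular basis extends the one given there. Its elements are composites through a fixed module, a pattern familiar from \cite{AST}. The main new step is the converse, in which an arbitrary cell chain is recovered from the action of $c$. Theorem \ref{T3} is close to the classical endomorphism ring theorem of Kasch and Morita and its converse (see \cite{Mo,Ka}). We prove it directly, replacing the group average of \cite{XZ1} by an average over dual bases.

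Section 2 collects facts on polynomials and canonical forms. Section 3 proves the statements on Frobenius extensions. Section 4 proves those on cellularity and closes with examples and two questions.

\section{Principal centralizer matrix algebras}

Maps are written on the left, $\otimes$ means $\otimes_R$, and $a'$ is the transpose of $a$. For an $R[x]$-module $X$ and $g\in R[x]$, let $X[g]:=\{v\in X\mid gv=0\}$. Given $a_1,\dots,a_m\in R$ and $F\subseteq[m]$, put $\pi_F:=\prod_{p\in F}(x-a_p)$.

\begin{Lem}\label{poly}
Let $f\in R[x]$ be monic and $X=R[x]/(f)$.

$(1)$ Let $\tau_f(u)$ be the coefficient of $x^{-1}$ in $u/f\in R((x^{-1}))$. Then $(u,v)\mapsto\tau_f(uv)$ is a perfect pairing on $X$.

$(2)$ If $f=gh$ with $g,h$ monic, then $X[g]=hX\simeq R[x]/(g)$.

$(3)$ Suppose that a cyclic $R[x]$-module is finitely generated projective of constant rank $r$ over $R$, and is killed by a monic $h$ of degree $r$. Then its annihilator is $(h)$.

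$(4)$ Let $f=\pi_F$ and $G\subseteq[m]$. Then $X[\pi_G]=\pi_{F\setminus G}X$ if and only if $a_p-a_q$ is regular for all $p\in F\setminus G$ and $q\in G\setminus F$.
\end{Lem}

{\it Proof.} In (1), the Gram matrix of the monomial basis is anti-triangular with ones on the anti-diagonal. Statement (2) holds because monic polynomials are regular. In (3), the surjection from $R[x]/(h)$ onto the module is a surjection between projective modules of the same rank, so it is bijective.

After cancelling $\pi_{F\cap G}$, the equality in (4) says that $\pi_{G\setminus F}$ acts injectively on $Y=R[x]/(\pi_{F\setminus G})$. The module $Y$ is filtered by the modules $R[x]/(x-a_p)$ with $p\in F\setminus G$, and each of these embeds in $Y$ by (2). So the action is injective exactly when all $\pi_{G\setminus F}(a_p)$ are regular. $\square$

\medskip
We say that a local ring has \emph{depth zero} if each finitely generated proper ideal has a nonzero annihilator. This holds if the socle is nonzero, in particular for Artinian local rings. It also holds for $R_\fp$ if $\fp$ is minimal over the annihilator of some $r\in R$. Indeed, $r$ is nonzero in $R_\fp$ and is killed there by a power of any finitely generated proper ideal. This also shows that $R\to Q$ is injective.

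\begin{Lem}\label{depth}
$(1)$ Over a local ring of depth zero, every injective map between free modules of finite rank splits.

$(2)$ If a finitely presented $R$-module $N$ is not projective, then $T\otimes N$ is not free for some commutative local $R$-algebra $T$ of depth zero.
\end{Lem}

{\it Proof.} (1) It suffices to show that the map $\varphi$ is injective modulo the maximal ideal $\fm$. Otherwise there is a unimodular vector $v$ such that the coordinates of $\varphi(v)$ lie in $\fm$. Some $r\ne0$ kills these coordinates, and then $0\ne rv\in\ker\varphi$.

(2) By localizing, we may assume that $(R,\fm)$ is local and $N$ is not free. Present $N$ on a minimal generating set. The coefficients of the relations generate a finitely generated ideal $\fa$ with $0\neq\fa\subseteq\fm$. Take $T=R/\fm\fa$. Its socle contains $\fa/\fm\fa\ne0$, and the minimal generators of $T\otimes N$ still satisfy a nonzero relation. $\square$

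\medskip
Let $\ad c$ be the endomorphism $z\mapsto cz-zc$ of $M_n(R)$. The hypothesis of the next lemma is a constant rank condition of the kind introduced by Wasow; see \cite{OS,Gu} for its use in similarity problems. We include a proof of the version we need.

\begin{Lem}\label{rcf}
Let $(R,\fm)$ be local. If the cokernel of $\ad c$ is free, then $c$ has a rational canonical form. The hypothesis holds if $R$ has depth zero and $S_n(c,R)$ is free of finite rank.
\end{Lem}

{\it Proof.} For the last assertion, apply Lemma \ref{depth}(1) to the kernel of $\ad c$. It shows that the image is free. A second application shows that the image is a direct summand.

Suppose that the cokernel is free. Then the image and kernel of $\ad c$ are direct summands, so the centralizer commutes with base change. Over $k=R/\fm$, take a rational canonical decomposition $k\otimes V=\bigoplus_j\bar V_j$, and let $r=\dim\bar V_1$.

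Let $R^h$ be the Henselization of $R$. It is faithfully flat with residue field $k$, and orthogonal idempotents lift in its module-finite algebras \cite{Az}. Hence $R^h\otimes V=\bigoplus_jY_j$ as an $R^h[x]$-module, with $Y_j$ reducing to $\bar V_j$. The surjections $\bar V_1\to\bar V_j$ lift to $R^h[x]$-maps $Y_1\to Y_j$, which are surjective by Nakayama's lemma. Thus the characteristic polynomial of $x$ on $Y_1$ kills every $Y_j$, and $c^r\in\sum_{i<r}R^hc^i$. By faithful flatness, some monic $f_1\in R[x]$ of degree $r$ kills $V$.

Put $B=R[x]/(f_1)$ and lift a generator of $\bar V_1$ to $v\in V$. The map $B\to V$, $b\mapsto bv$, is injective modulo $\fm$, so it splits over $R$. Lemma \ref{poly}(1) gives $\Hom_B(-,B)\simeq\Hom_R(-,R)$, so it also splits over $B$. The complement is killed by $f_1$. It inherits the hypothesis, since its cokernel is a direct summand of that of $\ad c$. Induction on $n$ finishes the proof. $\square$

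\begin{Lem}\label{perm}
Over $\mathbb Z$, the matrix $c_\sigma$ has the rational canonical form $(f_1,\dots,f_s)$ with $f_j=h_jh_{j+1}\cdots h_s$.
\end{Lem}

{\it Proof.} For a finite set $D$ of positive integers, put $\Phi_D=\prod_{d\in D}\Phi_d$. Let $D$ and $E$ be closed under taking divisors, and let $d\in D\setminus E$ and $e\in E\setminus D$. Then $t=\gcd(d,e)$ is a proper divisor of both $d$ and $e$. The Euclidean algorithm gives $(x^d-1,x^e-1)=(x^t-1)$ in $\mathbb Z[x]$. Dividing by $x^t-1$, we see that $\Phi_d$ and $\Phi_e$ are comaximal. Hence $\Phi_{D\setminus E}$ and $\Phi_{E\setminus D}$ are comaximal, and ${\rm diag}(\Phi_D,\Phi_E)$ is equivalent over $\mathbb Z[x]$ to ${\rm diag}(\Phi_{D\cup E},\Phi_{D\cap E})$.

Now $V=\bigoplus_i\mathbb Z[x]/(\Phi_{D_i})$, where $D_i$ is the set of divisors of $\lambda_i$. Replace two incomparable sets by their union and intersection. This preserves $V$ up to isomorphism and the number of sets containing each $d$, and it increases $\sum_i|D_i|^2$. After finitely many steps the sets form a descending chain. Its $j$-th member consists of the $d$ dividing at least $j$ of the $\lambda_i$. $\square$

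\section{Frobenius extensions}

We use the following standard facts (see \cite{Ka} and \cite[Lemma 3.2]{XZ1}). An extension $S\subseteq A$ is \emph{Frobenius} if and only if it has a \emph{Frobenius system} $(E,x_j,y_j)$. This consists of an $S$-bimodule map $E:A\to S$ and finitely many $x_j,y_j\in A$ such that
$$\sum_jx_jE(y_ja)=a=\sum_jE(ax_j)y_j\qquad(a\in A).$$
The extension is then separable if and only if $\sum_jx_jdy_j=1$ for some $d\in A$ centralizing $S$. It is split if and only if $E(d)=1$ for some $d\in A$ centralizing $S$.

A \emph{Frobenius $R$-algebra} $B$ is one with such a system $(\tau,b_i,b_i^*)$ over $R$. Equivalently, $B$ is finitely generated projective and $(a,b)\mapsto\tau(ab)$ is a perfect pairing. The tensor $\sum_ib_i\otimes b_i^*$ is determined by $\tau$ and satisfies
\begin{equation}\label{cas}
\sum_ibb_i\otimes b_i^*=\sum_ib_i\otimes b_i^*b\qquad(b\in B).
\end{equation}
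Any other Frobenius form is $\tau(u\,\cdot)$ for a unit $u$, with dual bases $b_i,u^{-1}b_i^*$. So $\mathcal N(B)$ does not depend on the choices.

\begin{Lem}\label{avg}
Let $B\subseteq M_n(R)$ be a Frobenius subalgebra and an $R$-direct summand. Let $T$ be any $R$-algebra, and define $E(a)=\sum_ib_iab_i^*$ on $A=M_n(T)$. Then $E(A)\subseteq S_n(B,T)$, and $S\subseteq A$ is a separable Frobenius extension for every subring $S$ between these two. If $T=R$, the centralizer of such an $S$ is $B$.
\end{Lem}

{\it Proof.} The inclusion follows from (\ref{cas}), and $E$ is an $S$-bimodule map because $S$ commutes with $B$. Extend $\tau$ to a linear form on $M_n(R)$. The map
\begin{equation}\label{az}
M_n(R)\otimes M_n(R)\longrightarrow\End_R(M_n(R)),\qquad u\otimes v\mapsto(a\mapsto uav),
\end{equation}
is bijective. So there are $x_j,y_j\in M_n(R)$ with $\sum_jx_jay_j=\tau(a)1$ for all $a\in M_n(R)$. For $a\in A$ we obtain
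$$\sum_jx_jE(y_ja)=\sum_i\tau(b_i)ab_i^*=a,\qquad\sum_jE(ax_j)y_j=\sum_ib_ia\tau(b_i^*)=a.$$
Since $1=\sum_ib_i\tau(b_i^*)$, the ideal $\tau(B)$ is $R$. Any $d\in B$ with $\tau(d)=1$ shows separability.

Let $T=R$, and suppose that $z$ commutes with $E(A)$. By (\ref{az}), $\sum_izb_i\otimes b_i^*=\sum_ib_i\otimes b_i^*z$. Applying $1\otimes\tau$ gives $z=\sum_ib_i\tau(b_i^*z)\in B$. $\square$

\medskip
{\bf Proof of Theorem \ref{T3}.} (2) Sufficiency and uniqueness follow from Lemma \ref{avg}. Conversely, let $(E,x_j,y_j)$ be a Frobenius system for $S\subseteq A=M_n(R)$, and let $B$ be the centralizer of $S$. For $a\in A$ and $b\in B$,
$$\sum_jax_jby_j=\sum_{j,l}x_lE(y_lax_j)by_j=\sum_{j,l}x_lbE(y_lax_j)y_j=\sum_lx_lby_la.$$
Hence $\sum_jx_jby_j$ is a scalar matrix. It equals $\tau(b)1$, where $\tau(a)$ denotes the $(1,1)$-entry of $\sum_jx_jay_j$.

Let $\Omega=\sum_iu_i\otimes v_i$ correspond to $E$ under (\ref{az}), where the $v_i$ form a basis of $A$. Left $S$-linearity of $E$ gives $u_i\in B$. In the same way, right $S$-linearity gives $\Omega\in A\otimes B$. The equations $\sum_jx_jE(y_j)=1=\sum_jE(x_j)y_j$ therefore read
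$$(\tau\otimes1)\Omega=1=(1\otimes\tau)\Omega.$$
Each $b\in B$ commutes with $E(A)$, so $\sum_ibu_i\otimes v_i=\sum_iu_i\otimes v_ib$. Applying $1\otimes\tau$ and $\tau\otimes1$ yields
$$\sum_iu_i\tau(v_ib)=b=\sum_i\tau(bu_i)v_i.$$
Thus $\rho(a):=\sum_iu_i\tau(v_ia)$ is a left $B$-linear projection of $A$ onto $B$. As $\Omega=(1\otimes\rho)\Omega$, we may rewrite $\Omega$ with all $u_i,v_i$ in $B$. Then $(\tau,u_i,v_i)$ is a Frobenius system for $B$ over $R$, and $\mathcal N(B)=E(A)\subseteq S$.

(1) Since $S_n(C,R)=S_n(B,R)$, the criterion and separability follow from (2) and Lemma \ref{avg}. The extension is split exactly when $\sum_ib_idb_i^*=1$ for some $d\in B$. This is the separability criterion for $R\subseteq B$. $\square$

\medskip
{\bf Proof of Theorem \ref{T4}(1) and the corresponding part of (3).} Suppose that $R[c]$ is a direct summand. After writing $R$ as a finite product, we may assume that $R[c]$ has constant rank. By the Cayley--Hamilton theorem and Lemma \ref{poly}(3), it is $R[x]/(f)$ for a monic $f$. It is therefore Frobenius by Lemma \ref{poly}(1), and Lemma \ref{avg} applies.

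Conversely, let $T$ be a commutative local $R$-algebra of depth zero over which the extension is Frobenius. The centralizer $B$ of $S=S_n(c,T)$ is the centre of $S$, since $c\in S$. The projection $\rho$ makes $B$ a $B$-direct summand of $M_n(T)=(T^n)^n$. Every $T[x]$-endomorphism of $B$ thus extends to one of $(T^n)^n$. The latter is a matrix over $S$, so it is $B$-linear. Hence $\End_{T[x]}(B)=B$, which is commutative and $T$-free.

By Lemma \ref{rcf}, the action of $c$ on $B$ has a rational canonical form. It has only one block, because its centralizer is commutative. Consequently $B=T[c]$, and $T[c]$ is a direct summand of $M_n(T)$. For Artinian local $R$, take $T=R$. In general, $T\otimes(M_n(R)/R[c])=M_n(T)/T[c]$ is free for all such $T$, so $M_n(R)/R[c]$ is projective by Lemma \ref{depth}(2). $\square$

\medskip
If $c$ has a rational canonical form, then $R[c]$ is a direct summand: a retraction is given by evaluating at the generator of the first block and projecting to that block. So {\bf Corollary \ref{C5}(1)} follows from Lemma \ref{perm} and Theorem \ref{T4}(1) with $R=\mathbb Z$.

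We can also determine the rings to which \cite[Theorem 1.1(1)]{XZ2} extends.

\begin{Koro}\label{vn}
Let $n\ge3$. Then $S_n(c,R)\subseteq M_n(R)$ is a Frobenius extension for every $c\in M_n(R)$ if and only if $R$ is von Neumann regular.
\end{Koro}

{\it Proof.} Over a von Neumann regular ring, finitely generated submodules of free modules are direct summands, so Theorem \ref{T4}(1) applies.

Conversely, let $r\in R$ and $c=e_{12}+re_{23}$, where the $e_{ij}$ are the matrix units. The centralizer of $c$ contains $e_{ij}$ for $i\notin\{2,3\}$ and $j\notin\{1,2\}$. An element of its centre $B$ is therefore a scalar matrix plus a matrix $b$ supported in rows $1,2$ and columns $2,3$. From $bc=cb$ we get $b_{22}=0$ and $b_{23}=rb_{12}$. Thus $B=R1\oplus Rc\oplus\fa e_{13}$ for an ideal $\fa$, and $r\in\fa$ because $c^2=re_{13}$.

By Theorem \ref{T3}, $\fa=Re$ for an idempotent $e$. If $Rr\ne Re$, some maximal ideal $\fm$ contains $r$ and $1-e$. Then $B/\fm B\simeq(R/\fm)[u,v]/(u,v)^2$, which is not Frobenius. Hence $Rr=Re$. $\square$

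\section{Cellular algebras}

An \emph{involution} $\iota$ of an $R$-algebra is an $R$-linear anti-automorphism with $\iota^2=1$. Twisting by $\iota$ turns a left module $X$ into a right module $X^\iota$, and conversely. The poset of a cell datum can always be refined to a total order, so we use the definition in the following form.

\begin{Def}{\rm\cite{GL}}
An $R$-algebra $A$ is \emph{cellular} with respect to $\iota$ if it has a basis $\{C^p_{ij}\mid p\in[m],\ i,j\in M(p)\}$, with each $M(p)$ finite and nonempty, such that $\iota(C^p_{ij})=C^p_{ji}$ and
$$zC^p_{ij}\equiv\sum_{l\in M(p)}r_z(l,i)C^p_{lj}\pmod{C_{p-1}}\qquad(z\in A),$$
with $r_z(l,i)\in R$ independent of $j$. Here $C_p$ is the span of all $C^q_{ij}$ with $q\le p$.
\end{Def}

The ideals $C_p$ form the \emph{cell chain}. The coefficients $r_z(l,i)$ define the \emph{cell module} $\Delta_p$, which is free of rank $n_p=|M(p)|$. As a bimodule, $C_p/C_{p-1}\simeq\Delta_p\otimes\Delta_p^\iota$. The congruences $C^p_{li}C^p_{jl}\equiv\phi_p(i,j)C^p_{ll}$ define a bilinear form $\phi_p$ on $\Delta_p$ for which $z$ and $\iota(z)$ are adjoint.

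Over a field, the simple modules are the quotients $\Delta_p/{\rm rad}\,\phi_p$ with $\phi_p\ne0$ \cite[Section 3]{GL}, and $A$ is quasi-hereditary if and only if all $\phi_p$ are nonzero \cite{KX}. For an idempotent $e$, adjointness shows that $e$ and $\iota(e)$ have the same rank on every simple module, and hence on every finite-dimensional module. Passing to residue fields, we obtain for any $R$:
\begin{equation}\label{ranks}
\mbox{the projective $R$-modules $e\Delta_p$ and $\Delta_p^\iota e$ have the same rank at every prime.}
\end{equation}

From now on $S=S_n(c,R)$. If $S$ is cellular, the left and right actions of the central element $c$ on $\Delta_p\otimes\Delta_p^\iota$ agree. Since $\Delta_p$ is free, both are multiplication by one scalar, which we call the \emph{eigenvalue of the $p$-th cell}.

\medskip
First we assume that \textbf{$c$ is companion-similar of type $(f_1,\dots,f_s)$}. Write $V=\bigoplus_iV_i$ with $V_i=R[x]/(f_i)$, and let $e_i\in S$ be the projections. Evaluation at $1\in V_j$ identifies $e_iSe_j$ with $V_i[f_j]$. Given pairs $(a_p,I_p)$, put
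$$F_i:=\{p\mid i\in I_p\},\quad F_{ij}:=F_i\cap F_j,\quad F^{\le p}:=F\cap[p],\quad F^{>p}:=F\setminus[p].$$
Every admissible sequence satisfies the following weaker condition:

\smallskip
$(*)$ $f_i=\pi_{F_i}$ for all $i$, and $a_p-a_q$ is regular whenever neither of $I_p,I_q$ contains the other.

\smallskip
\noindent Under $(*)$, Lemma \ref{poly}(2) and (4) show that $e_iSe_j\simeq R[x]/(\pi_{F_{ij}})$, with generator $\varphi_{ij}:1\mapsto\pi_{F_i\setminus F_j}$. Define
$$D^p_{ij}:=\pi_{F_{ij}^{>p}}\,\varphi_{ij}\qquad(0\le p\le m).$$
The submodules $R[x]D^p_{ij}$ filter $e_iSe_j$. The $p$-th factor is $R[x]/(x-a_p)$ if $i,j\in I_p$, and zero otherwise.

\begin{Prop}\label{suff}
Let $(a_p,I_p)_{p\in[m]}$ be admissible, and put $N_p:=\{q\le p\mid I_q\supseteq I_p\}$. For $i,j\in I_p$, let $C^p_{ij}\in e_iSe_j$ send $1\in V_j$ to $v^p_i:=f_i/\pi_{N_p}\in V_i$. These elements form a cellular basis of $S$ with cell chain $(J_p)$, and $e_iJ_pe_j=R[x]D^p_{ij}$.
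\end{Prop}

{\it Proof.} The maps are well defined because $N_p\subseteq F_{ij}$.

Let $i,j\in[s]$, $r\in F_{ij}^{>p}$ and $q\in[p]\setminus F_{ij}$. Then $q<r$ and $I_q\not\supseteq I_r$, so $a_r-a_q$ is regular. Lemma \ref{poly}(4), with $F=F_{ij}$ and $G=[p]$, gives $e_iJ_pe_j=R[x]D^p_{ij}$.

For $i,j\in I_p$ we have $C^p_{ij}=\pi_{F_{ij}^{\le p}\setminus N_p}D^p_{ij}$. If $q\in F_i^{\le p}\setminus N_p$, then $q<p$ and both (A1) and (A3) fail. Therefore
\begin{equation}\label{unit}
a_p-a_q\mbox{ is a unit for all }i\in I_p\mbox{ and }q\in F_i^{\le p}\setminus N_p.
\end{equation}
So $C^p_{ij}$ is a unit multiple of $D^p_{ij}$ modulo $J_{p-1}$. Hence the $C^p_{ij}$ with $i,j\in I_p$ give a basis of $J_p/J_{p-1}$, and together they form a basis of $S$. Taking $j=i$ shows also that the $v^p_i$ with $i\in I_p$ give a basis of $V[g_p]/V[g_{p-1}]$.

For $z\in S$ we may thus write $zv^p_i=\sum_{l\in I_p}r_z(l,i)v^p_l+v$ with $v\in V[g_{p-1}]$. The element $zC^p_{ij}-\sum_lr_z(l,i)C^p_{lj}$ of $Se_j$ sends $1\in V_j$ to $v$, so it lies in $J_{p-1}$. The coefficients do not depend on $j$.

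Finally, $\langle u,v\rangle:=\sum_i\tau_{f_i}(u_iv_i)$ is a perfect symmetric form on $V$ for which $c$ is self-adjoint. Taking adjoints is therefore an involution $\iota$ of $S$. Both $\langle C^p_{ij}u,v\rangle$ and $\langle u,C^p_{ji}v\rangle$ equal the coefficient of $x^{-1}$ in $u_jv_i/\pi_{N_p}$. Thus $\iota(C^p_{ij})=C^p_{ji}$. $\square$

\medskip
In the converse, the involution is not assumed to fix $c$ or the $e_i$.

\begin{Prop}\label{nec}
Suppose that $S$ is cellular and that every $e_i\Delta_p$ has constant rank. Let $a_p$ be the eigenvalue of the $p$-th cell and $I_p=\{i\mid e_i\Delta_p\ne0\}$. Then $(a_p,I_p)_{p\in[m]}$ is admissible, $|I_p|=n_p$, and $C_p=J_p$.
\end{Prop}

{\it Proof.} The submodules $e_iC_pe_j$ filter $e_iSe_j$. The factors $e_i\Delta_p\otimes\Delta^\iota_pe_j$ are $R$-projective, and $x$ acts on them as $a_p$. Take $j=i$ and reduce to a residue field $k$. Each factor becomes a subquotient of a cyclic $k[x]$-module and is killed by $x-a_p$, so it has dimension at most one. By (\ref{ranks}), $e_i\Delta_p$ and $\Delta_p^\iota e_i$ have rank one for $i\in I_p$ and vanish otherwise. In particular $|I_p|=n_p$.

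Lemma \ref{poly}(3) now gives $f_i=\pi_{F_i}$. Moreover $\pi_{F_{ij}}$ kills $e_iSe_j=V_i[f_j]$, so
$$V_i[f_j]=V_i[\pi_{F_{ij}}]=\pi_{F_i\setminus F_j}V_i.$$
By Lemma \ref{poly}(4), condition $(*)$ holds. The cyclic module $e_iSe_j/e_iC_pe_j$ is projective of rank $|F_{ij}^{>p}|$ and is killed by $\pi_{F_{ij}^{>p}}$. Hence $e_iC_pe_j=R[x]D^p_{ij}$ by Lemma \ref{poly}(3).

Fix $p$ and $i,j\in I_p$. Put $X=F_j\setminus F_i$, $Y=F_i\setminus F_j$ and
$$\alpha=\pi_{X^{>p}}(a_p),\qquad\beta=\pi_{Y^{>p}}(a_p),\qquad w=\pi_{(X\cup Y)^{\le p}}(a_p).$$
We claim that $w$ is a unit. For $l\in I_p$, left multiplication by $\varphi_{ij}$ induces a map
$$e_j\Delta_p\otimes\Delta_p^\iota e_l\longrightarrow e_i\Delta_p\otimes\Delta_p^\iota e_l.$$
Since $\Delta_p^\iota e_l$ is invertible, the annihilator in $R$ of its cokernel does not depend on $l$. The source and target are free on the classes of $D^p_{jl}$ and $D^p_{il}$. Evaluation at $1$ gives
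$$\varphi_{ij}D^p_{jj}=\pi_{X^{>p}}D^p_{ij},\qquad\varphi_{ij}D^p_{ji}=\pi_X\pi_{Y^{\le p}}D^p_{ii}.$$
Comparing $l=j$ with $l=i$, we get $R\alpha=R\alpha w$. Exchanging $i$ and $j$ gives $R\beta=R\beta w$.

Suppose that $w$ lies in a maximal ideal $\fm$. Then $\alpha$ and $\beta$ vanish in $R_\fm$, so both lie in a minimal prime $\fp\subseteq\fm$. Hence $a_p-a_q$ and $a_p-a_r$ lie in $\fp$ for some $q\in X$ and $r\in Y$. Thus $a_q-a_r\in\fp$. But $a_q-a_r$ is regular by $(*)$, while a minimal prime consists of zero-divisors. This proves the claim.

Now let $q<p$ and suppose that (A1) fails. If $I_q\cap I_p=\emptyset$, then (A3) follows from $(*)$. Otherwise choose $i\in I_p\cap I_q$ and $j\in I_p\setminus I_q$. Then $a_p-a_q$ divides $w$, so (A2) holds. The sequence is therefore admissible, and Proposition \ref{suff} gives $e_iJ_pe_j=R[x]D^p_{ij}=e_iC_pe_j$. $\square$

\medskip
{\bf Proof of Theorem \ref{T1}.} If $R$ has only trivial idempotents, finitely generated projective $R$-modules have constant rank. So (1) follows from the two propositions.

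For (2), use the basis of Proposition \ref{suff}. We have $C^p_{li}C^p_{jl}=\delta_{ij}\pi_{F_i\setminus N_p}C^p_{ll}$, so $\phi_p$ is diagonal. By (\ref{unit}), its $i$-th entry is a unit multiple of $\prod_{q\in F_i^{>p}}(a_p-a_q)$. The stated condition says precisely that every $\phi_p$ is nonzero over $k$. $\square$

\begin{Rem}\label{rem}
(1) Given a cell datum, any $R$ is a finite product of rings over which the $e_i\Delta_p$ have constant rank. Conversely, cellular bases over the factors combine if their cell sizes agree. Thus $S$ is cellular if and only if $R$ is a finite product of rings that carry admissible sequences with the same list $(|I_1|,\dots,|I_m|)$.

(2) Let $R$ be a domain. By (A1), the pairs of an admissible sequence must be the pairs $(r,I(r,t))$, where $t\geq1$ and $I(r,t):=\{i\mid(x-r)^t\mbox{ divides }f_i\}\ne\emptyset$. Only their order is free. Draw an arrow $(r_1,t_1)\to(r_2,t_2)$ when $r_1-r_2$ is not a unit and $I(r_1,t_1)$ meets $I(r_2,t_2)$ without being contained in it. Then $S$ is cellular if and only if all $f_i$ split and this graph has no oriented cycle.

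(3) For a Jordan matrix over a domain, list these pairs by increasing $t$. Then (A1) or (A3) always holds. Over a field, the condition in Theorem \ref{T1}(2) says that the block sizes for each eigenvalue form an initial segment of the positive integers. This recovers \cite[Theorem 1.1]{XZ1}.
\end{Rem}

\begin{Koro}\label{can}
Suppose that $c$ has the rational canonical form $(f_1,\dots,f_s)$. Then $S$ is cellular if and only if every $f_i/f_{i+1}$ splits. In this case the eigenvalues of the cells of any cell datum satisfy $g_m=f_1$.
\end{Koro}

{\it Proof.} If the quotients split, list the roots of $f_i/f_{i+1}$, each paired with $[i]$, for $i=s,s-1,\dots,1$. Then (A1) holds throughout.

Conversely, we may assume that Proposition \ref{nec} applies, by passing to the factors of a finite product. The module $e_{i+1}Se_i\simeq V_{i+1}$ has rank $|F_i\cap F_{i+1}|=|F_{i+1}|$. Hence $F_{i+1}\subseteq F_i$. So $f_i/f_{i+1}=\pi_{F_i\setminus F_{i+1}}$ and $F_1=[m]$. $\square$

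\medskip
{\bf Proof of Corollary \ref{C5}(2).} Combine Lemma \ref{perm} and Corollary \ref{can}. Over a domain, the $h_j$ split exactly when $R$ contains, for every $i$, all $\lambda_i$-th roots of unity from an algebraic closure of its fraction field. These generate the group of $N$-th roots of unity. $\square$

\medskip
{\bf Proof of Theorem \ref{T4}(2) and the rest of (3).} Sufficiency follows from Corollary \ref{can}. Conversely, cellular algebras are free of finite rank. By Lemma \ref{rcf}, the cokernel of $\ad c$ therefore becomes free over each commutative local $R$-algebra $T$ of depth zero. It is then free over $R$ by Lemma \ref{depth}(2). For Artinian $R$, only $T=R$ is needed. Now apply Lemma \ref{rcf} and Corollary \ref{can}. $\square$

\medskip
Next we let \textbf{$c$ be an arbitrary matrix}. Suppose that $S$ is free of finite rank and $\fp$ is weakly associated. Then $S_\fp=S_n(c,R_\fp)$, and $c$ has a rational canonical form over $R_\fp$ by Lemma \ref{rcf}. We write $V_i$ and $e_i$ for its blocks and projections.

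\begin{Lem}\label{layer}
Suppose that $S$ is free of finite rank. Let $L\ne0$ be an ideal of $S$ killed by $c-a$, where $a\in R$. Suppose that $L$ has an $R$-basis $\{u_iw_j\mid i,j\in[d]\}$, with columns $u_i$ and rows $w_j$ over $Q$. Put $U=\sum_iRu_i$ and $W=\sum_jRw_j$.

$(1)$ $U$ is a left and $W$ a right $S$-module, both free of rank $d$, and $L\simeq U\otimes W$.

$(2)$ The modules $U$ and $W$ and the bimodule $L$ have only scalar endomorphisms. Moreover, $L_\fp e_1$ has rank $d$ for every weakly associated $\fp$.

$(3)$ If $X^{\oplus d}\simeq U^{\oplus d}$ as $S$-modules, then $X\simeq H\otimes U$, where $H=\Hom_S(U,X)$ satisfies $H^{\oplus d}\simeq R^d$. The same holds for $W$.
\end{Lem}

{\it Proof.} (1) The $u_iw_j$ remain linearly independent in each $M_n(R_\fp)$. So the $\fp$-components of the $u_i$ are independent over $R_\fp$, and so are those of the $w_j$. By Lemma \ref{depth}(1), there is a column $y$ over $Q$ with $w_jy=\delta_{1j}$. Then $U=Ly$ is an $S$-module killed by $c-a$. The argument for $W$ is symmetric, and multiplication gives $U\otimes W\simeq L$.

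(2) We have $U_\fp=\bigoplus_ie_iU_\fp\subseteq R_\fp^n$, with free summands. By Lemma \ref{depth}(1), $e_1U_\fp$ is a direct summand of $V_1$ over $R_\fp$. It is killed by $x-a$, so reduction to the residue field shows that its rank is at most one. The canonical injections $V_i\to V_1$ belong to $S_\fp$ and embed each $e_iU_\fp$ in $e_1U_\fp$. Hence this rank is one. An endomorphism of $U_\fp$ is a scalar on $e_1U_\fp$ and commutes with these injections, so it is that scalar everywhere. Since $R\subseteq Q$, we get $\End_S(U)=R$.

The same argument applies to $W$, because the dual of $V_i$ is isomorphic to $V_i$ by Lemma \ref{poly}(1). In particular $W_\fp e_1$ has rank one, so $L_\fp e_1$ has rank $d$. A left $S$-linear endomorphism of $U\otimes W$ has the form $1\otimes\psi$, and right linearity makes $\psi$ scalar.

(3) We have $H^{\oplus d}\simeq\Hom_S(U,U^{\oplus d})=R^d$. The evaluation map $\Hom_S(U,X)\otimes U\to X$ is bijective for $U^{\oplus d}$, and hence for its direct summand $X$. $\square$

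\medskip
{\bf Proof of Theorem \ref{T2}.} Suppose that $S$ is cellular with respect to $\iota$, and let $a_p$ be the eigenvalues of the cells. Then $C_p\subseteq J_p$, and in particular $g_m(c)=0$. For each weakly associated $\fp$, Proposition \ref{nec} applies to $S_\fp$. It gives $(C_p)_\fp=(J_p)_\fp$ and $\sum_pn_p=\sum_p|I_p|=n$. Since $S/C_p$ is free and $R\subseteq Q$, we conclude that $C_p=J_p$. The cellular basis shows that $(1-\iota)S$ is free of rank $\sum_p\binom{n_p}2=\frac12(\rk S-n)$. Thus (B2) holds.

Multiplication by $g_{p-1}(c)$ induces a bimodule isomorphism $\theta:\Delta_p\otimes\Delta_p^\iota\to L_p$. Over $R_\fp$, Proposition \ref{suff} gives a basis of $(L_p)_\fp$ consisting of the maps
$$V_j\to V_i,\qquad1\mapsto g_{p-1}v^p_i\qquad(i,j\in I_p).$$
The column $g_{p-1}v^p_i$ is killed by $x-a_p$. So each such map is the product of this column with the row that projects to $V_j$ and evaluates at $a_p$. By Lemma \ref{layer} over the local ring $R_\fp$, these columns and rows span modules isomorphic to $(\Delta_p)_\fp$ and $(\Delta_p^\iota)_\fp$. Part (2) of that lemma then gives $\theta_\fp=\alpha_\fp\otimes\beta_\fp$ for suitable isomorphisms $\alpha_\fp,\beta_\fp$ onto these modules. For a basis $(\xi_i)$ of $\Delta_p$, put
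$$u_i=(\alpha_\fp(\xi_i))_\fp,\qquad w_j=(\beta_\fp(\xi_j))_\fp.$$
Then $u_iw_j=\theta(\xi_i\otimes\xi_j)$, $\sum_iRu_i\simeq\Delta_p$ and $\sum_jRw_j\simeq\Delta_p^\iota$. This proves (B1) and (B3).

Conversely, assume (B1) and (B2). Assume also that (B3) holds or that $\Pic(R)$ has no element of order $2$. By (B1), $S$ is free of rank $\sum_pn_p^2$. As $S_\fp e_1\simeq R_\fp^n$, Lemma \ref{layer}(2) gives $\sum_pn_p=n$. We disregard indices with $n_p=0$.

Fix $p$, put $d=n_p$, and write $J_p/J_{p-1}\simeq U\otimes W$ as in Lemma \ref{layer}. The involution induces $(W^\iota)^{\oplus d}\simeq U^{\oplus d}$. Hence $W^\iota\simeq H\otimes U$ with $H^{\oplus d}\simeq R^d$. So $H$ is invertible, and taking determinants gives $H^{\otimes d}\simeq R$. Under either assumption $H$ has odd order in $\Pic(R)$; under (B3) it is trivial. Thus $H\simeq G\otimes G$ for a tensor power $G$ of $H$. The module $\Delta:=G\otimes U$ is $R$-free, since $H\otimes R^d\simeq R^d$, and
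$$J_p/J_{p-1}\simeq\Delta\otimes\Delta^\iota.$$
By Lemma \ref{layer}(2), $\iota$ acts here as a unit $\varepsilon_p$ times the interchange of the two factors.

Choose a basis $(\xi_i)$ of $\Delta$. For $i\le j$, lift $\xi_i\otimes\xi_j$ to $C^p_{ij}\in J_p$, and for $i<j$ put $C^p_{ji}=\iota(C^p_{ij})$. As $p$ varies, we obtain a basis of $S$. The differences $C^p_{ij}-C^p_{ji}$ span a direct summand $N$ of $S$ of rank $\sum_p\binom{n_p}2$. It lies in $(1-\iota)S$, which is free of the same rank by (B2). Hence $N=(1-\iota)S$.

The element $(1-\iota)C^p_{ii}$ lies in $N$ and is congruent to $(1-\varepsilon_p)C^p_{ii}$ modulo $J_{p-1}$. Comparing coefficients shows that $\varepsilon_p=1$ and that $(1-\iota)C^p_{ii}=(1-\iota)z$ for some $z\in J_{p-1}$. Replace $C^p_{ii}$ by $C^p_{ii}-z$. Now $C^p_{ij}$ lifts $\xi_i\otimes\xi_j$ and $\iota(C^p_{ij})=C^p_{ji}$ for all $i,j$. This is a cellular basis. $\square$

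\begin{Koro}\label{pid}
Let $R$ be a principal ideal domain and $c=c'$. Then $S$ is cellular if and only if the minimal polynomial of $c$ has an ordered factorization $(x-a_1)\cdots(x-a_m)$ over $R$ such that
$$L_p\,M_n(R)\,L_p=\fa_pL_p\qquad\mbox{for all }p,$$
where $\fa_p$ is the ideal generated by the entries of the matrices in $L_p$.
\end{Koro}

{\it Proof.} Let $V^*$ be the module of rows. Then $M_n(R)=VV^*$ and $\fa_p=V^*L_pV$. If $S$ is cellular, then $g_m$ is the minimal polynomial, by Corollary \ref{can} over the field $Q$. By (B1) we have $L_p=UW$, so
$$L_pM_n(R)L_p=U(WV)(V^*U)W=\fa_pL_p.$$

Conversely, suppose that the identities hold, and let $\iota$ be transposition. It preserves each $J_p$ and $L_p$. If $\fa_p=R\gamma\ne0$, then $L_p=(\gamma^{-1}L_pV)(V^*L_p)$. The two factors are free of the same rank, so (B1) holds.

The elements of $Q\otimes S$ are the Gram matrices of the bilinear forms on $Q^n$ for which $c$ is self-adjoint. Decompose $Q^n$ into cyclic modules $V_i$. Such forms on $V_i\times V_i$ are symmetric and form a space of dimension $\dim V_i$. For $i\ne j$, transposition exchanges the forms on $V_i\times V_j$ with those on $V_j\times V_i$. So the free module $(1-\iota)S$ has rank $\frac12(\rk S-n)$, and Theorem \ref{T2} applies. $\square$

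\medskip
The following examples show what can happen beyond Jordan matrices.

\begin{Bsp}
(1) Over $\mathbb Z$, the type $(x(x-2),x(x-4))$ has the admissible sequence $(0,\{1,2\})$, $(2,\{1\})$, $(4,\{2\})$. Its centralizer is therefore cellular.

(2) Let $R$ be a domain and $r\in R$ a nonzero non-unit. For the type $(x(x-r),\,x,\,x-r)$, the pairs $(0,\{1,2\})$ and $(r,\{1,3\})$ are admissible in neither order. So $S_4(c,R)$ is not cellular. The extension is nevertheless Frobenius, because $R[c]=R1\oplus Rc$ is a direct summand.

For $c=e_{12}+re_{23}\in M_3(R)$, the centralizer is commutative with cellular basis $e_{13},c,1$. Here the extension is not Frobenius, by the proof of Corollary \ref{vn}. Thus over any domain that is not a field, neither property implies the other, even for triangular matrices.
\end{Bsp}

\begin{Bsp}\label{seven}
Cellularity is not a local property. Let $\delta={\rm diag}(1,1,2)$ and
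$$c=\begin{pmatrix}0&\delta\\0&7\cdot1\end{pmatrix}\in M_6(\mathbb Z).$$
Over each $\mathbb Z_{(p)}$, either $7$ or $\delta$ is invertible. So $c$ has the rational canonical form $(f,f,f)$ there, with $f=x(x-7)$, and $S_6(c,\mathbb Z_{(p)})$ is cellular.

Taking diagonal blocks identifies $S=S_6(c,\mathbb Z)$ with
$$\{(y,z)\in M_3(\mathbb Z)\times M_3(\mathbb Z)\mid y\delta\equiv\delta z\bmod7\}.$$
Both projections to $M_3(\mathbb Z)$ are surjective. A cellular involution would preserve $J_1$, and hence both simple factors of $\mathbb Q\otimes S$. It would therefore have the form $(y,z)\mapsto(gy'g^{-1},hz'h^{-1})$ with $g,h\in GL_3(\mathbb Z)$. Preservation of the congruence forces $g\equiv\gamma\,\delta h\delta$ for some $\gamma\in\mathbb F_7^\times$. As $\gamma^3=\pm1$, determinants give $4=\pm1$ in $\mathbb F_7$, which is false. So $S$ is not cellular.
\end{Bsp}

We close with two questions that our results leave open.

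\begin{Ques}
$(1)$ Suppose that some involution of $S_n(c,R)$ satisfies {\rm(B1)} and {\rm(B2)}. Is $S_n(c,R)$ cellular, possibly for another involution, even if $\Pic(R)$ has elements of order $2$?

$(2)$ Let $G$ be a transitive group of permutation matrices such that $S_n(G,\mathbb Z)\subseteq M_n(\mathbb Z)$ is a Frobenius extension. Must the point stabilizers of $G$ be trivial?
\end{Ques}

\end{document}
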